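\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lie}{\mathrm L}
\newcommand{\Lh}{\hat{\mathrm L}}
\newcommand{\D}{\mathrm D}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\ck}{\mathcal K}
\newcommand{\ahat}{\hat{\mathcal A}_0(M)}
\newcommand{\atil}[1]{\tilde{\mathcal A}_{#1}(M)}
\newcommand{\bhat}{\hat{\mathcal B}(M)}
\newcommand{\Ers}{\hat{\mathcal E}^r_s(M)}
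\newcommand{\Emod}{(\hat{\mathcal E}^r_s)_{\mathrm m}(M)}
\newcommand{\Nrs}{\hat{\mathcal N}^r_s(M)}
\newcommand{\Grs}{\hat{\mathcal G}^r_s(M)}
\newcommand{\Drs}{{\mathcal D'}^r_s(M)}
\newcommand{\Trs}{\mathcal T^r_s(M)}
\newcommand{\Tsr}{\mathcal T^s_r(M)}
\newcommand{\iors}{\iota^r_s}
\newcommand{\sirs}{\sigma^r_s}
\newcommand{\tit}{\tilde t}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{A short proof of the embedding theorem\\ for tensor distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grosser, Kunzinger, Steinbauer and Vickers constructed spaces of
generalized tensor fields into which tensor distributions embed
canonically, consistently with smooth fields and with all Lie derivatives.
We give a short, self-contained proof of their theorem, with the
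definitions unchanged. The hardest step, stability of the quotient
construction under Lie derivatives, is reduced to reading off the linear
coefficient of a polynomial in one variable. No result from the theory of
Colombeau algebras is used.
\end{abstract}

\section{Introduction}

Distributions can be differentiated at will, but by a theorem of L.~Schwartz
(\cite{Schw}) they do not fit into a differential algebra that retains the
product of continuous functions. J.~F.~Colombeau (\cite{Col}) showed that
the product of smooth functions can be retained. His method is to represent
a distribution by its regularizations and to factor the families of moderate
growth by the negligible ones. A diffeomorphism invariant version on open
subsets of $\R^n$, known as the local theory, was developed in
\cite{Jel,found} and carried over to manifolds in \cite{vim}.

Tensor fields were treated by M.~Grosser, M.~Kunzinger, R.~Steinbauer and
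J.~Vickers in \cite{GKSV}. Their main result (\cite[Th.~8.16]{GKSV},
Theorem~\ref{main} below) concerns a space $\Grs$ of generalized tensor
fields on a manifold $M$. It says that tensor distributions embed into
$\Grs$, that the embedding agrees with the constant one on smooth fields,
and that all Lie derivatives descend to $\Grs$ and commute with the
embedding. Three parts of the original proof are long. Smoothness of embedded
distributions is derived from a comparison of topologies on spaces of
sections. Injectivity is deduced from a weak convergence theorem for
arbitrary smoothing kernels. Stability of the moderate and the negligible
fields under Lie derivatives is reduced to the scalar case \cite{vim}, from
there to the local theory, and so finally to J.~Jel\'{\i}nek's
characterization of the tests by differentials of all orders
(\cite[Ths.~17, 18]{Jel}, \cite[Sec.~7.3]{found}).

The closest later work is that of E.~A.~Nigsch. In \cite{N1} he gave a much
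shorter treatment of the scalar theory. His stability proof combines a
polarization formula, the higher order chain rule, kernels with prescribed
jets and the rectification theorem, and it is run twice, first for constant
and then for general vector fields. It uses modified tests, whose equivalence
with the original ones rests on \cite{Jel2} and \cite[Cor.~16.8]{found}. The
tensor theories of \cite{N2} and of Nigsch and Vickers \cite{NV} start from
different basic spaces and include the differentials in the kernel variable
in the definition of the tests. Stability is then built in, but the
resulting theorems are about other spaces. In \cite{N3} a connection is
fixed, at the price that the embedding no longer commutes with all Lie
derivatives.

Here we prove the theorem for the original spaces. The main point is
Proposition~\ref{tilt}. We add to a smoothing kernel its own Lie derivative,
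multiplied by an affine function of one coordinate. Where this function
vanishes, the usual test is a polynomial in its slope, and the linear
coefficient is the quantity to be estimated. The idea of detecting
differentials by kernels adapted to a sequence of bad points is due to
Jel\'{\i}nek \cite{Jel}, and it also underlies property (LSK7) of \cite{N1}.
The simplification is that one explicit pencil of kernels suffices, in which
only a scalar function of $\eps$ has to be interpolated. It handles any
derivative, vector field and tensor type in a single step. The other two long
parts are not needed: smoothness is checked along curves, and injectivity
on a single convolution kernel.

The paper is organized as follows. Section~\ref{notation} lists the facts from
calculus that we take for granted. Section~\ref{kernels} contains three
elementary lemmas on smoothing kernels, and Section~\ref{differentials} the
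key estimate. Following \cite{GKSV}, we then separate the ``kinematics'',
that is, the basic space and its operations (Section~\ref{kin}), from the
``dynamics'', that is, the quotient construction (Section~\ref{dyn}).

\section{Notation}\label{notation}

Let $I=(0,1]$, and let $M$ be an oriented paracompact Hausdorff manifold of
dimension $n\ge1$. Norms, distances and balls refer to a Riemannian metric
whose choice is immaterial. Landau symbols refer to $\eps\to0$; their
constants may depend on all fixed data, including the kernel. The letters
$X,Y$ denote smooth vector fields, not necessarily complete. We identify
points of a chart domain with their coordinates.

We write $\Trs$ for the smooth sections of the tensor bundle
$\mathrm T^r_sM$ and $\Omega^n_{\mathrm c}(M)$ for the compactly supported
$n$-forms. Spaces $\Gamma_{\mathrm c}(E)$ of compactly supported smooth
sections carry their usual inductive limit topology. The space $\Drs$ of
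tensor distributions is the dual of
$\Gamma_{\mathrm c}(\mathrm T^s_rM\otimes\Lambda^n\mathrm T^*M)$, and
$\langle\Lie_Xv,w\rangle=-\langle v,\Lie_Xw\rangle$. A field $t\in\Trs$ acts
by $\langle t,\tit\otimes\om\rangle=\int(t\cdot\tit)\,\om$, where
$\tit\in\Tsr$ and the dot is full contraction.

As in \cite{KM}, a map is called smooth if it takes smooth curves to smooth
curves. We use the following standard facts.
\begin{itemize}
\item[(S1)] In finite dimensions this is the classical notion. Continuous
linear maps are smooth. If $f$ is smooth, then
$\dd f(x)(y)=\pa_\tau|_0f(x+\tau y)$ is linear in $y$ and smooth in $(x,y)$,
and the chain rule holds (\cite[3.4, 2.11, 3.18]{KM}).
\item[(S2)] Let $z$ range over a finite-dimensional manifold. A family
$z\mapsto w_z\in\Gamma_{\mathrm c}(E)$ is smooth if and only if $w_z(q)$ is
smooth in $(z,q)$ and, locally in $z$, the supports lie in a fixed compact
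set (cf.\ \cite[30.9]{KM}). For a distribution $v$, the function
$\langle v,w_z\rangle$ is then smooth and may be differentiated under the
bracket (\cite[Th.~2.1.3]{Hor}).
\end{itemize}
By $\dd_i$ we mean the differential in the $i$th argument.

For an object depending on two points $(p,q)\in M\times M$, let $\Lie^p_X$
and $\Lie^q_X$ be the Lie derivatives in $p$ and in $q$, and put
\[
\D_X:=\Lie^p_X+\Lie^q_X .
\]
Thus $\D_X$ is the derivative at time $0$ of the pullback, in both points, by
the local flow of $X$. The operators $\Lie^p_X$ and $\Lie^q_Y$ commute.

\section{Smoothing kernels}\label{kernels}

Let $\ahat:=\{\om\in\Omega^n_{\mathrm c}(M):\int\om=1\}$. The classes
$\atil k$ below are those of \cite{vim,GKSV}.

\begin{definition}
Let $\ck$ be the vector space of smooth maps
$\Phi:I\times M\to\Omega^n_{\mathrm c}(M)$, $(\eps,p)\mapsto\Phi_{\eps,p}$,
such that for every compact $K\subseteq M$:
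\begin{itemize}
\item[(K1)] there is $C>0$ with $\supp\Phi_{\eps,p}\subseteq B_{C\eps}(p)$
for all $p\in K$ and all small $\eps$;
\item[(K2)] for all $a,l\in\N_0$ and all $Y_1,\dots,Y_a,X_1,\dots,X_l$,
\[
\sup_{p\in K,\,q\in M}
\|\Lie^q_{Y_1}\cdots\Lie^q_{Y_a}\D_{X_1}\cdots\D_{X_l}\Phi_{\eps,p}(q)\|
=O(\eps^{-n-a}).
\]
\end{itemize}
The set $\atil0$ of \emph{smoothing kernels} consists of those $\Phi\in\ck$
with values in $\ahat$. For $k\ge1$, the set $\atil k$ consists of those
$\Phi\in\atil0$ which satisfy
\begin{equation}\label{order}
\int f\,\Phi_{\eps,p}-f(p)=O(\eps^{k+1})\qquad\text{for all }f\in\Cinf(M),
\end{equation}
uniformly for $p$ in compact sets.
\end{definition}

In this section all estimates are uniform for $p$ in compact sets. For
$\Phi\in\ck$ and $g\in\Cinf(M\times M)$ we put
\[
\Phi_\eps[g](p):=\int g(p,\cdot)\,\Phi_{\eps,p}.
\]
For $f\in\Cinf(M)$, the symbol $\Phi_\eps[f]$ refers to $g(p,q)=f(q)$.

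\begin{lemma}\label{basic}
Let $\Phi\in\ck$.
\begin{itemize}
\item[(i)] $\D_X\Phi\in\ck$. Moreover $b(\eps)\xi(p)\Phi_{\eps,p}$ defines an
element of $\ck$ whenever $\xi\in\Cinf(M)$ and $b\in\Cinf(I)$ is bounded.
\item[(ii)] $\Lie^q_{Y_1}\cdots\Lie^q_{Y_a}\Lie^p_{X_1}\cdots\Lie^p_{X_l}
\Phi_{\eps,p}(q)=O(\eps^{-n-a-l})$, uniformly in $q$.
\item[(iii)] $\Phi_\eps[g]$ and each of its derivatives are $O(1)$, and
\begin{equation}\label{stokes}
X(\Phi_\eps[g])=\Phi_\eps[\D_Xg]+(\D_X\Phi)_\eps[g].
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Condition (K1) on a compact neighborhood of $K$ implies (K1) on $K$ for
all derivatives of $\Phi$ in $p$ and $q$. Condition (K2) for $\D_X\Phi$ is
part of (K2) for $\Phi$. For the product use the Leibniz rule, noting that
(K2) contains no derivatives in $\eps$.

(ii) We use induction on $l$, for all $a$ and all $\Phi\in\ck$ at once. Write
$\Lie^p_{X_l}=\D_{X_l}-\Lie^q_{X_l}$, apply (i) to the first term, and move
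$\Lie^q_{X_l}$ to the left in the second.

(iii) By Stokes' theorem $\int\Lie^q_X(g\Phi)=0$. Hence
$X\int g\Phi=\int\D_X(g\Phi)$, which is \eqref{stokes}. By (K1) and (K2) we
have $\int|\Phi_{\eps,p}|=O(1)$, so $\Phi_\eps[g]=O(1)$. Iterating
\eqref{stokes} and using (i) gives the same bound for the derivatives.
\end{proof}

The next lemma extends \eqref{order} to functions of two points and to
derivatives. Its first step is the statement of \cite[Lemma~3.6]{GKSV}
(see also \cite{N4}). Its second step is the classical interpolation argument
of Landau and Kolmogorov; compare \cite[Th.~16.5]{found}.

\begin{lemma}\label{approx}
Let $k\ge1$, $\Phi\in\atil k$ and $g\in\Cinf(M\times M)$. Then
$F_\eps(p):=\Phi_\eps[g](p)-g(p,p)$ and each of its derivatives are
$O(\eps^k)$.
\end{lemma}

\begin{proof}
Let $K$ be a compact subset of a chart domain and $K_1$ a compact
neighborhood of $K$ in that domain. Choose $f_\beta\in\Cinf(M)$ equal to the
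monomial $x^\beta$ near $K_1$. Multiplying out the Taylor polynomial of
$g(p,\cdot)$ at $p$, we obtain smooth functions $a_\beta$ with
\[
g(p,q)=\sum_{|\beta|\le k}a_\beta(p)f_\beta(q)+e(p,q),\qquad
|e(p,q)|\le C\dist(p,q)^{k+1},
\]
for $p\in K_1$ and $q$ near $p$. By \eqref{order}, (K1) and
$\int|\Phi_{\eps,p}|=O(1)$, it follows that $F_\eps=O(\eps^{k+1})$ on $K_1$.

Now let $|\alpha|=l\ge1$, and put $\delta:=\eps^{1/l}$ and $J:=l(k+1)>l$. For
$x\in K$ consider the Taylor polynomial of degree $J-1$ of
$z\mapsto F_\eps(x+\delta z)$ at $0$. By Lemma~\ref{basic}\,(iii) it is
$O(\eps^{k+1})+O(\delta^J)=O(\eps^{k+1})$ on $|z|\le1$. All norms on
polynomials of degree less than $J$ are equivalent, so its coefficient
$\delta^l\pa^\alpha F_\eps(x)/\alpha!$ is $O(\eps^{k+1})$ too. Since
$\delta^l=\eps$, we are done.
\end{proof}

For injectivity we need a kernel that is locally a convolution. Given $k$,
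fix $\rho\in\Cinf_{\mathrm c}(\R^n)$ with integral $1$ and vanishing moments
of orders $1,\dots,k$. Such a $\rho$ exists because the monomials are
linearly independent as functionals on $\Cinf_{\mathrm c}(\R^n)$.

\begin{lemma}\label{exist}
Let $U$ be the domain of a positively oriented chart onto $\R^n$ and let
$K\subseteq U$ be compact. There is $\Phi\in\atil k$ with
$\Phi_{\eps,x}=\eps^{-n}\rho\big(\frac{y-x}\eps\big)\,\dd^ny$ for all
$x\in K$.
\end{lemma}

\begin{proof}
On $\R^n$ consider the forms
$\eps^{-n}\varphi\big(\eps,x,\frac{y-x}\eps\big)\,\dd^ny$, where
$\varphi(\eps,x,z)$ is smooth on $[0,1]\times\R^n\times\R^n$ and vanishes for
$z\notin\supp\rho$. This class is preserved by $\eps\Lie^q_Y$. It is also
preserved by $\D_X$, which replaces $\varphi$ by
\[
X(x)\cdot\pa_x\varphi+\frac{X(x+\eps z)-X(x)}{\eps}\cdot\pa_z\varphi
+(\Div X)(x+\eps z)\,\varphi .
\]
Hence its members satisfy (K1) and (K2). Cover $M$ by $U$ and by further
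domains, disjoint from $K$, of positively oriented charts onto $\R^n$. Let
$(\chi_i)$ be a subordinate locally finite partition of unity. In the $i$th
chart take $\varphi=\chi_i(x)\rho(z)$, extend the form by zero, and let
$\Phi$ be the sum over $i$. Then $\Phi\in\atil0$, and $\Phi$ has the required
form on $K$. Finally, \eqref{order} follows from $\sum\chi_i=1$ and
$\int f(x+\eps z)\rho(z)\,\dd z=f(x)+O(\eps^{k+1})$.
\end{proof}

\section{Differentials in the kernel variable}\label{differentials}

The tests of Section~\ref{dyn} bound the $x$-derivatives of functions of the
form $R(\Phi_{\eps,x},x)$. A Lie derivative produces the additional term
$\dd_1R(\Phi_{\eps,x},x)(\Psi_{\eps,x})$ with $\Psi=\D_X\Phi$
(cf.\ \cite{N1,NV}), which the tests do not mention. To see how it can be
recovered, replace $\Phi$ by $\Phi+(x^1-b)\Psi$. On the hyperplane $x^1=b$
this leaves the kernel unchanged, while it changes $\pa_1$ of the tested
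function by exactly the term in question. Since $b$ may depend on $\eps$, the
hyperplane can follow the points where that term is largest.

\begin{proposition}\label{tilt}
Let $U$ be a chart domain, $K\subseteq U$ compact, $R:\ahat\times U\to\R$
smooth, $\alpha\in\N_0^n$, $k\in\N_0$ and $\gamma\in\R$. Suppose that
\begin{equation}\label{hyp}
\sup_{x\in K}\big|\pa_1\pa^\alpha[R(\Theta_{\eps,x},x)]\big|=O(\eps^\gamma)
\qquad\text{for every }\Theta\in\atil k .
\end{equation}
Then for every $X$ and every $\Phi\in\atil{k+1}$,
\begin{equation}\label{concl}
\sup_{x\in K}\big|\pa^\alpha
[\dd_1R(\Phi_{\eps,x},x)((\D_X\Phi)_{\eps,x})]\big|=O(\eps^\gamma).
\end{equation}
If $k=0$, then \eqref{concl} holds for every $\Phi\in\atil0$.
\end{proposition}

\begin{proof}
Put $\Psi:=\D_X\Phi$ and choose $\xi\in\Cinf(M)$ equal to $x^1$ near $K$. For
$c\in\R$ and bounded $b\in\Cinf(I)$ let
\[
\Theta^c_{\eps,p}:=\Phi_{\eps,p}+c\,(\xi(p)-b(\eps))\,\Psi_{\eps,p}.
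\]
We claim that $\Theta^c\in\atil k$. Lemma~\ref{basic}\,(i) gives
$\Theta^c\in\ck$, and \eqref{stokes} gives
\[
\Psi_\eps[f]=X(\Phi_\eps[f]-f)-(\Phi_\eps[Xf]-Xf)\qquad(f\in\Cinf(M)).
\]
Taking $f=1$ shows $\int\Psi_{\eps,p}=0$. So $\Theta^c\in\atil0$ as soon as
$\Phi\in\atil0$. If $\Phi\in\atil{k+1}$, then $\Psi_\eps[f]=O(\eps^{k+1})$ by
Lemma~\ref{approx}, so $\Theta^c$ satisfies \eqref{order}. This proves the
claim.

The function $G_\eps(\tau,x):=R(\Phi_{\eps,x}+\tau\Psi_{\eps,x},x)$ is smooth
on $\R\times U$, and the expression in \eqref{concl} is
$\pa^\alpha\pa_\tau G_\eps(0,x)$. If \eqref{concl} fails, there are
$x_i\in K$ and $\eps_i$ strictly decreasing to $0$ such that
\begin{equation}\label{bad}
\eps_i^{-\gamma}\,|\pa^\alpha\pa_\tau G_{\eps_i}(0,x_i)|\to\infty .
\end{equation}
Using bump functions with disjoint supports, choose a bounded $b\in\Cinf(I)$
with $b(\eps_i)=x_i^1$ for all $i$. Near $K$ we have
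$R(\Theta^c_{\eps,x},x)=G_\eps(c(x^1-b(\eps)),x)$. The chain rule therefore
gives
\begin{align*}
P_i(c)&:=\pa_1\pa^\alpha[R(\Theta^c_{\eps_i,x},x)]\big|_{x=x_i}\\
&\phantom{:}=\big((\pa_1+c\,\pa_\tau)^{\alpha_1+1}\pa_2^{\alpha_2}\cdots
\pa_n^{\alpha_n}G_{\eps_i}\big)(0,x_i).
\end{align*}
This is a polynomial in $c$ of degree at most $\alpha_1+1$. By \eqref{hyp},
its values at $c=0,1,\dots,\alpha_1+1$ are $O(\eps_i^\gamma)$. By Lagrange
interpolation, so are its coefficients. But the coefficient of $c$ is
$(\alpha_1+1)\,\pa^\alpha\pa_\tau G_{\eps_i}(0,x_i)$, contradicting
\eqref{bad}.
\end{proof}

\section{Kinematics}\label{kin}

The definitions in this section and the next are those of \cite{GKSV}. A
\emph{transport operator} is a smooth family of linear maps
$A(p,q):\mathrm T_pM\to\mathrm T_qM$. Let $\bhat$ be the space of those with
compact support in $M\times M$. Applying $A(p,q)$ to each vector factor and
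the adjoint of $A(q,p)$ to each covector factor gives a linear map
$A^s_r(p,q):(\mathrm T^s_r)_pM\to(\mathrm T^s_r)_qM$. For $\tit\in\Tsr$ put
\[
W_{A,\tit}(p,q):=A^s_r(p,q)\,\tit(p).
\]
If $\mu_\tau$ denotes the local flow of $X$, then
\begin{equation}\label{DA}
(\D_XA)(p,q)=\pa_\tau|_0\;(\mathrm T_q\mu_\tau)^{-1}\circ
A(\mu_\tau p,\mu_\tau q)\circ\mathrm T_p\mu_\tau .
\end{equation}
This is written $\Lie_XA$ in \cite{GKSV}. As a linear differential operator,
$\D_X$ is continuous on $\bhat$.

\begin{definition}
The \emph{basic space} $\Ers$ consists of the smooth maps
$u:\ahat\times M\times\bhat\to\mathrm T^r_sM$ with $u(\om,p,A)$ in the fiber
over $p$. For $t\in\Trs$, $v\in\Drs$ and $u\in\Ers$ set
\begin{align}
\sirs(t)(\om,p,A)&:=t(p),\notag\\
\iors(v)(\om,p,A)\cdot\tit(p)&:=\langle v,W_{A,\tit}(p,\cdot)\otimes\om\rangle
\qquad(\tit\in\Tsr),\label{iota}\\
(\Lh_Xu)(\om,p,A)&:=\Lie_X(u(\om,\cdot,A))(p)-\dd_1u(\om,p,A)(\Lie_X\om)
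\notag\\
&\qquad-\dd_3u(\om,p,A)(\D_XA).\label{lie}
\end{align}
\end{definition}

The right side of \eqref{iota} is a linear function of $\tit(p)$, so it
defines a tensor at $p$. In \eqref{lie} the form $\Lie_X\om$ has integral
zero, so it is tangent to $\ahat$.

\begin{proposition}\label{kinprop}
The maps $\sirs$, $\iors$ and $\Lh_X$ are linear and take values in $\Ers$.
Moreover $\Lh_X\iors(v)=\iors(\Lie_Xv)$ for all $v\in\Drs$.
\end{proposition}

\begin{proof}
Linearity and smoothness of $\sirs(t)$ are clear. Smoothness of $\Lh_Xu$
follows from (S1), applied to the components of $u$ in a chart.

For $\iors(v)$ it suffices to show that \eqref{iota} is smooth for each
$\tit$, since locally every component has this form. Let
$\tau\mapsto(\om_\tau,p_\tau,A_\tau)$ be a smooth curve. By (S2), the
expression $W_{A_\tau,\tit}(p_\tau,q)\otimes\om_\tau(q)$ is smooth in
$(\tau,q)$. Its support in $q$ lies in $\supp\om_\tau$, hence in a fixed
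compact set locally in $\tau$. By (S2) again, applying $v$ gives a smooth
function of $\tau$, as required.

The commutation relation is the Leibniz rule, as in
\cite[Prop.~6.8]{GKSV}. Write $W:=W_{A,\tit}$ and
$\dot W:=\pa_\tau|_0W_{A+\tau\D_XA,\tit}$. Pulling back $W$ by $\mu_\tau$ in
both points amounts to pulling back $A$ and $\tit$. Differentiating this at
$\tau=0$, for fixed $(p,q)$, gives
\[
\Lie^p_XW+\Lie^q_XW=\dot W+W_{A,\Lie_X\tit}.
\]
Now contract \eqref{lie} with $\tit$ and use
$(\Lie_XS)\cdot\tit=X(S\cdot\tit)-S\cdot\Lie_X\tit$. With all two-point
objects evaluated at $(p,\cdot)$, we obtain
\begin{align*}
(\Lh_X\iors(v))(\om,p,A)\cdot\tit(p)
&=\big\langle v,(\Lie^p_XW-W_{A,\Lie_X\tit}-\dot W)\otimes\om
-W\otimes\Lie_X\om\big\rangle\\
&=-\langle v,\Lie^q_X(W\otimes\om)\rangle
=\langle\Lie_Xv,W\otimes\om\rangle.\qedhere
\end{align*}
\end{proof}

\section{Dynamics}\label{dyn}

For $A\in\bhat$ let $\core(A)$ be the interior of
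$\{p:A(p,p)=\mathrm{id}\}$. Let $B=(B_1,\dots,B_j)\in\bhat^j$ with $j\ge0$.
We call $(K,A,B)$ \emph{admissible} if $K$ is a compact subset of $\core(A)$
and $B_i(p,p)=0$ for all $i$ and all $p\in\core(A)$. For $u\in\Ers$ put
\[
u_{A,B}(\om,p):=\dd_3^ju(\om,p,A)(B_1,\dots,B_j).
\]

\begin{definition}
Consider the estimate
\begin{equation}\label{test}
\sup_{p\in K}\big\|\Lie_{X_1}\cdots\Lie_{X_l}
[u_{A,B}(\Phi_{\eps,p},p)]\big\|=O(\eps^\gamma),
\end{equation}
in which the Lie derivatives act on both occurrences of $p$.
\begin{itemize}
\item[(i)] $u$ is \emph{moderate} if for all admissible $(K,A,B)$ and all
$l\in\N_0$ there is $N\in\N_0$ such that \eqref{test} holds with $\gamma=-N$
for all $X_1,\dots,X_l$ and all $\Phi\in\atil0$.
\item[(ii)] A moderate $u$ is \emph{negligible} if for all admissible
$(K,A,B)$ and all $l,m\in\N_0$ there is $k\in\N_0$ such that \eqref{test}
holds with $\gamma=m$ for all $X_1,\dots,X_l$ and all $\Phi\in\atil k$.
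\end{itemize}
These elements form vector spaces $\Emod$ and $\Nrs$. The space of
\emph{generalized tensor fields} is $\Grs:=\Emod/\Nrs$.
\end{definition}

\begin{remark}\label{chart}
One obtains equivalent tests by taking $K$ inside a chart domain and
estimating the derivatives $\pa^\alpha$ of the components of
$p\mapsto u_{A,B}(\Phi_{\eps,p},p)$, with $N$ or $k$ depending on $\alpha$.
Indeed, $\pa^\alpha$ is an iterated Lie derivative along vector fields that
agree with coordinate fields near $K$. Conversely, every compact set is a
finite union of compact subsets of chart domains, and there an $l$-fold Lie
derivative is a differential operator of order at most $l$. As the classes
$\atil k$ decrease, one takes the largest of finitely many values of $N$ or
$k$. We use this form of the tests below. The kernels and transport operators
remain global.
\end{remark}

\begin{proposition}\label{embed}
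Let $v\in\Drs$ and $t\in\Trs$.
\begin{itemize}
\item[(i)] $\iors(v)$ and $\sirs(t)$ are moderate.
\item[(ii)] $\iors(t)-\sirs(t)$ is negligible.
\item[(iii)] If $\iors(v)$ is negligible, then $v=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(K,A,B)$ be admissible with $K$ in a chart domain. Near $K$, each
component of a tensor field is its contraction with some $\tit\in\Tsr$. Put
$W:=\pa_{\tau_1}\cdots\pa_{\tau_j}|_0\,W_{A+\sum\tau_iB_i,\tit}$. By (S2),
\begin{equation}\label{comp}
\iors(v)_{A,B}(\Phi_{\eps,p},p)\cdot\tit(p)
=\langle v,W(p,\cdot)\otimes\Phi_{\eps,p}\rangle .
\end{equation}

(i) For $\sirs(t)$ take $N=0$. Let $K_1$ be a compact neighborhood of $K$ and
let $\nu$ be the order of $v$ on $K_1$. For $p\in K$ and small $\eps$, the
section $\pa_p^\alpha(W(p,\cdot)\otimes\Phi_{\eps,p})$ is supported in $K_1$.
By Lemma~\ref{basic}\,(ii) its $\mathcal C^\nu$-norm is
$O(\eps^{-n-\nu-|\alpha|})$. Thus $N=n+\nu+|\alpha|$ works in \eqref{comp} for
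every $\Phi\in\atil0$.

(ii) For $p\in\core(A)$ we have $(A+\sum\tau_iB_i)(p,p)=\mathrm{id}$. Hence
$W(p,p)$ equals $\tit(p)$ if $j=0$ and vanishes if $j\ge1$. In both cases,
with $g(p,q):=t(q)\cdot W(p,q)$,
\[
(\iors(t)-\sirs(t))_{A,B}(\Phi_{\eps,p},p)\cdot\tit(p)
=\Phi_\eps[g](p)-g(p,p)
\]
on the open set $\core(A)\supseteq K$. By Lemma~\ref{approx} we may take
$k=\max(m,1)$.

(iii) Let $U$ be the domain of a positively oriented chart onto $\R^n$, and
let $K\subseteq U$ be a closed coordinate ball. Choose
$\chi\in\Cinf_{\mathrm c}(U)$ equal to $1$ near $K$, and let $A(p,q)$ be
$\chi(p)\chi(q)$ times the identity matrix of the chart. Then
$K\subseteq\core(A)$. Take $k$ from the negligibility test with $j=l=0$ and
$m=1$, and take $\Phi\in\atil k$ from Lemma~\ref{exist}. For $x\in K$ and
small $\eps$, the components of $\iors(v)(\Phi_{\eps,x},x,A)$ are the
ordinary mollifications
\[
\big\langle v^\lambda(y),\,\eps^{-n}\rho\big(\tfrac{y-x}\eps\big)\big\rangle
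\]
of the components $v^\lambda$ of $v$. They converge to $v^\lambda$ as
distributions, and they are $O(\eps)$ on $K$. So $v$ vanishes on the interior
of $K$. Such interiors cover $M$.
\end{proof}

\begin{proposition}\label{stable}
$\Lh_X$ maps $\Emod$ into itself and $\Nrs$ into itself.
\end{proposition}

\begin{proof}
Let $(K,A,B)$ be admissible with $K$ in a chart domain. Put
$B^{(0)}:=(\D_XA,B_1,\dots,B_j)$. For $1\le i\le j$ let $B^{(i)}$ be $B$ with
$B_i$ replaced by $\D_XB_i$. Since $\core(A)$ is open, \eqref{DA} shows that
$\D_XA$ and $\D_XB_i$ vanish at $(p,p)$ for $p\in\core(A)$. Hence every
$(K,A,B^{(i)})$ is admissible.

Differentiate \eqref{lie} with respect to $A$ in the directions
$B_1,\dots,B_j$. The derivatives involved commute, being partial derivatives
of a smooth function of finitely many real variables. We get
\[
(\Lh_Xu)_{A,B}(\om,p)=\Lie_X(u_{A,B}(\om,\cdot))(p)
-\dd_1u_{A,B}(\om,p)(\Lie_X\om)-\sum_{i=0}^ju_{A,B^{(i)}}(\om,p).
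\]
Now insert $\om=\Phi_{\eps,p}$. If the first Lie derivative is allowed to act
on this occurrence of $p$ as well, the chain rule adds the term
$\dd_1u_{A,B}(\Phi_{\eps,p},p)(\Lie^p_X\Phi_{\eps,p})$. Subtracting it again
gives
\begin{align*}
(\Lh_Xu)_{A,B}(\Phi_{\eps,p},p)
={}&\Lie_X[u_{A,B}(\Phi_{\eps,p},p)]
-\sum_{i=0}^ju_{A,B^{(i)}}(\Phi_{\eps,p},p)\\
&-\dd_1u_{A,B}(\Phi_{\eps,p},p)((\D_X\Phi)_{\eps,p}).
\end{align*}
Apply $\pa^\alpha$ to the components. The terms in the first line are
estimated directly by the tests for $u$. For the second line apply
Proposition~\ref{tilt} to each component $R$ of $u_{A,B}$.

If $u$ is moderate, \eqref{hyp} holds with $k=0$ and some $\gamma=-N$. So the
second line contributes $O(\eps^{-N})$ for all $\Phi\in\atil0$. If $u$ is
negligible and $m$ is given, \eqref{hyp} holds with $\gamma=m$ and some $k$.
So the second line contributes $O(\eps^m)$ for all $\Phi\in\atil{k+1}$. In
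either case only finitely many values of $N$ or $k$ occur, none depending on
$\Phi$, and we take the largest.
\end{proof}

We have now obtained \cite[Th.~8.16]{GKSV}. The maps induced on $\Grs$ keep
their names.

\begin{theorem}\label{main}
Let $r,s\in\N_0$. The map $\iors:\Drs\to\Grs$ is linear and injective, and it
agrees with $\sirs$ on $\Trs$. For every smooth vector field $X$ on $M$, the
rule $\Lh_X[u]:=[\Lh_Xu]$ defines an operator on $\Grs$, and
\[
\Lh_X\,\iors(v)=\iors(\Lie_Xv)\qquad\text{for all }v\in\Drs .
\]
\end{theorem}

\begin{proof}
The statements on $\iors$ and $\sirs$ are Proposition~\ref{embed}. The
operator $\Lh_X$ is well defined by Proposition~\ref{stable}. By
Proposition~\ref{kinprop}, the commutation relation holds already for
representatives.
\end{proof}

The statement for the whole tensor algebra (\cite[Cor.~8.18]{GKSV}) follows.

\begin{corollary}
The pointwise tensor product makes $\bigoplus_{r,s}\Grs$ an associative
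algebra on which each $\Lh_X$ is a derivation. The map $\bigoplus_{r,s}\iors$
is a linear embedding of $\bigoplus_{r,s}\Drs$ that commutes with Lie
derivatives, and it restricts to an algebra homomorphism on
$\bigoplus_{r,s}\Trs$.
\end{corollary}

\begin{proof}
By the Leibniz rule, each expression tested for $u\otimes u'$ is a finite sum
of tensor products of expressions tested for $u$ and for $u'$. So the product
of moderate elements is moderate. If $u'$ is negligible and the factors coming
from $u$ are $O(\eps^{-N})$, choose $k$ so that those coming from $u'$ are
$O(\eps^{m+N})$. This shows that $u\otimes u'$, and likewise $u'\otimes u$, is
negligible. Each of the three terms in \eqref{lie} obeys the Leibniz rule.
Finally, $\bigoplus_{r,s}\sirs$ is multiplicative by definition, and
Theorem~\ref{main} gives the rest.
\end{proof}

\end{document}
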